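# Stability of quasipositively curved manifolds with symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a closed quasipositively curved manifold of cohomogeneity at most $k$, whose principal isotropy group has sufficiently large dimension, lies in an infinite totally geodesic chain of such manifolds. The union of the chain is the classifying space of a compact Lie group. This answers a question from the 2007 AIM problem list for all manifolds with non-zero Euler characteristic, and reduces the general question to principal isotropy groups of bounded dimension. The main tools are versions of Wilking's Soul Orbit Theorem and Chain Theorem that need positive curvature at only one point.

---

A Riemannian manifold has *quasipositive curvature* if its sectional curvature is non-negative everywhere and positive on all planes at some point. One way to compare this condition with positive curvature is to bound the *cohomogeneity*, the dimension of the orbit space of the isometry group, and let the dimension of the manifold grow. In positive curvature the outcome is known.

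**Theorem** (Wilking [W2]). *A closed simply connected positively curved manifold of cohomogeneity $k\ge1$ and dimension at least $18(k+1)^2$ is tangentially homotopy equivalent to a rank one symmetric space.*

The proof places the manifold in an infinite chain of totally geodesic inclusions and identifies the union. In quasipositive curvature the conclusion fails already for $k=2$. Counterexamples are the projective tangent bundles of projective spaces [W1] and certain generalized Eschenburg spaces [W1, DW]. These examples still form chains, and their unions are classifying spaces such as $BT^2$ and $BS^1$. The list [AIM] asks whether this always happens.

**Question.** *Fix $k$. Does every quasipositively curved manifold of cohomogeneity at most $k$ and sufficiently large dimension lie in an infinite totally geodesic chain of such manifolds, whose union is the classifying space of a Lie group?*

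For $k=1$ the simply connected manifolds in question were classified by Wulle [Wu], and in large dimensions they are rank one symmetric spaces. We are not aware of an earlier answer for any $k\ge2$. Our main result holds for all $k$. Manifolds are connected throughout.

**Theorem A.** *For all $k,q$ there is a constant $C(k,q)$ with the following property. Let $M$ be a closed quasipositively curved manifold of cohomogeneity at most $k$ with*
$$\dim \operatorname{Isom}(M)\ge \dim M+C(k,q).$$
*Then there is a chain $M=M^0\subset M^1\subset\cdots$ of closed quasipositively curved manifolds of cohomogeneity at most $k$ such that:*

1. *The inclusions are totally geodesic, of a fixed positive codimension at most $4(k+1)$.*
2. *The union is homotopy equivalent to $BK$ for a closed subgroup $K\subset \mathrm{Sp}(k+1)$.*
3. *The resulting map $M\to BK$ is $q$-connected.*

**Corollary B.** *For all $k,q$ there is $n_0$ such that the conclusion of Theorem A holds for every closed quasipositively curved manifold with $\chi(M)\neq0$, cohomogeneity at most $k$ and dimension at least $n_0$.*

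In particular, the odd Betti numbers of such a manifold vanish below degree $q$, and $b_2\le k+1$ if $q\ge2$. For example, if $k$ is fixed and $n$ is large, then $S^2\times S^{2n}$ has no quasipositively curved metric of cohomogeneity at most $k$, since the rational cohomology of $BK$ has no nilpotent elements.

We do not settle the Question in full. The remaining case is $\dim\operatorname{Isom}(M)<\dim M+C$, that is, a principal isotropy group of bounded dimension. In positive curvature the Rank Lemma excludes this in large dimensions. We know of no quasipositively curved family of this kind.

There are two difficulties. The first is that the distance to a face of the orbit space is no longer strictly concave. A *face* is the closure of a component of a codimension one orbit type stratum.

**Theorem C** (Soul Orbit Theorem). *Let a compact connected Lie group $G$ act isometrically on a closed quasipositively curved manifold $M$, and let $Z\subset M$ be the preimage of a face of $M/G$. Then $M\setminus Z$ contains an orbit whose inclusion is an equivariant homotopy equivalence.*

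In positive curvature this is due to Grove and Searle [GS] and Wilking [W2]. In non-negative curvature Spindeler [Sp] obtained a submanifold in place of the orbit. We show that it is a single orbit by propagating flat strips, following Perelman's proof of the soul conjecture [P2]. His argument extends shortest geodesics in the soul, which is impossible at singular points of an orbit space. We average over a balanced finite net of geodesics instead.

The second difficulty is that Wilking's Connectedness Lemma is not available, so the union of the chain has to be identified differently. Let $\mathbb F=\mathbb R,\mathbb C,\mathbb H$, let $\kappa=\dim_{\mathbb R}\mathbb F$, and let $G_d=\mathrm{SO}(d),\mathrm{SU}(d),\mathrm{Sp}(d)$, respectively. For a subspace $W\subset\mathbb F^d$, the subgroup $G(W)\subset G_d$ fixing $W^\perp$ pointwise is called a *block* of size $\dim W$.

**Theorem D** (Chain Theorem). *Let $L\times G_d$, with $L$ compact, act isometrically on a closed quasipositively curved manifold $M$. Suppose that the largest block in the principal isotropy group of $G_d$ has size $d-m$, where $m\ge1$ and $d\ge10m$. Then there is a chain $M=M_d\subset M_{d+1}\subset\cdots$ of closed quasipositively curved manifolds with totally geodesic inclusions of codimension $\kappa m$. The group $L\times G_D$ acts isometrically on $M_D$ with the same orbit space as on $M$. The union is homotopy equivalent to $BK$ for a closed subgroup $K\subset\mathrm{Sp}(m)$, and $M\to BK$ is $(d-m)$-connected.*

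Section 1 constructs a soul together with the retraction we need. Sections 2 and 3 prove Theorems C and D. In Section 4 we find a large block and deduce Theorem A and Corollary B.

## 1. Orbit spaces with boundary

In this section $M$ is closed and non-negatively curved, and $G$ and $Z$ are as in Theorem C. We write $[p]$ for the orbit of $p$, $A^*=A/G$, and $\bar d$ for the distance of orbits. A *segment* is a shortest geodesic between two orbits. Put $U=M\setminus Z$. The function $h=d(\cdot,Z)$ is concave along segments [P1, W2].

We follow the soul construction of [Sp]. We give the proofs because we need a $1$-Lipschitz retraction that can be approximately lifted.

We use the following facts about gradient flows [Pet]. Suppose an invariant submanifold $N$ contains all segments between its points. Let $f>0$ be an invariant, locally semiconcave function on $N$ that is concave along segments, and assume that $\{f\ge a\}$ is compact for $a>0$. Then the gradient flow of $f$ is continuous and equivariant, and it induces $1$-Lipschitz maps of $N^*$. These converge uniformly to a retraction onto the maximum set of $f$. If the flow preserves the distance of two orbits, then $f$ is affine on the segments between them.

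**Definition.** A non-empty compact invariant set $C\subset U$ is *admissible* if:

1. $C$ contains all segments between its points.
2. There is a homotopy $\varphi_t$ of $U^*$ from the identity to a retraction onto $C^*$, such that each $\varphi_t$ is $1$-Lipschitz and fixes $C^*$ pointwise.
3. For every $\eta>0$ there is an equivariant homotopy $\Phi_t$ of $U$, with $\Phi_0=\mathrm{id}$, that covers $\varphi_t$ up to an error $\eta$.
4. If $\varphi_1$ preserves the distance of $[p]$ and $[p']$, then $h(p)=h(p')$.

The maximum set of $h$ is admissible. To see this, use the flow of $\log(1+h)$, stopped at a large finite time for (3). Property (4) holds because $\log(1+h)$ is affine on a segment only if $h$ is constant on it.

Let $C$ be admissible and $y\in C$. Let $K=G_y$, let $V$ be the normal space of the orbit at $y$, and let $T\subset V$ be the cone of vectors tangent to segments from $y$ into $C$. Near $Gy$ we have $C\subset G\exp(T)$.

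The points of $C$ near $y$ that are fixed by $K$ project to a locally convex subset of the stratum of $[y]$, which is a Riemannian manifold. The tangent cone $T_0$ of this subset is the closure of $T\cap V^K$, and it is convex. It is a subspace exactly when $[y]$ is a relative interior point, and then $T_0\subset T$ [CG]. In that case we call $y$ *linear*. Let $B\subset C$ be the set of non-linear points.

For a unit vector $u\in T$, a small fixed $\ell>0$ and $w\in V$, the first variation formula gives
$$\bar d(\exp w,\exp \ell u)=\ell-\max_{g\in K}\langle w,gu\rangle+o(|w|).\tag{1}$$

**Lemma 1.1.**

(a) *The $K$-average $\bar u$ of any $u\in T$ lies in $T_0$.*

(b) *If $y$ is linear, then $T$ is a subspace and $C=G\exp(T)$ near $Gy$. Hence $B$ is closed and $C\setminus B$ is a submanifold.*

(c) *If $y$ is a point of $B$ nearest to $x\in C\setminus B$, then $K$ fixes every shortest geodesic from $y$ to $x$.*

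*Proof.* (a) Let $|u|=1$. By (3), $\varphi_1$ does not decrease isotropy groups. Thus $\varphi_1[\exp t\bar u]=[\exp w_t]$ with $w_t\in T\cap V^K$ and $|w_t|\le t|\bar u|$. Comparing distances to $[\exp\ell u]$ by (1) gives $\langle w_t,\bar u\rangle\ge t|\bar u|^2-o(t)$. Hence $w_t/t\to\bar u$.

(b) Let $W$ be the convex cone generated by $T$. For $u\in T$, the vector $\bar u$ lies in the relative interior of the convex hull of $Ku$, and $-\bar u\in T$ by (a). Hence $-u\in W$, so $W$ is a subspace. Choose finitely many $u_j\in T$ that span $W$ positively, and a small disc $\Delta\subset W$ centred at $0$.

Suppose that $w\in\Delta$ and $\varphi_t[\exp w]=[\exp a]$ with $a\in V$, $a\perp W$ and $|a|\le|w|$. Then (1) gives $\langle w,u_j\rangle\le o(|w|)$ for all $j$, so $w=0$.

Write $\Phi_t(\exp w)=g\exp a$, where $g\in G$ and $a\in V$ depend continuously on $(t,w)$, and $g=e$ for $t=0$. For $w\in\partial\Delta$ and small $\eta$, the $W$-component of $a$ stays outside a disc $\Delta'$ about $0$ that does not depend on $\eta$. By degree, at $t=1$ this component takes every value in $\Delta'$. Let $\eta\to0$. Since $C\subset G\exp(W)$ near $Gy$, we obtain $\exp(\Delta')\subset C$.

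(c) Let $\nu\in T$ be the unit direction of such a geodesic. Since $T_0$ is not a subspace, its span contains a unit vector $n$ with $\langle n,T_0\rangle\le0$. By (a), $\langle n,T\rangle\le0$.

Extend $n$ to a vector field near $y$ that is a linear combination of gradients of distance functions to nearby orbits through $K$-fixed points of $C$. These functions are smooth near $y$, and their gradients are tangent to $C\setminus B$. The flow line starting at $\exp(\varepsilon\nu)$ is at $\exp(\varepsilon(\nu+tn)+o(\varepsilon))$ at time $\varepsilon t$. It stays in $C$ until it meets $B$.

Suppose $\beta=-\langle\nu,n\rangle<1$. Since $\langle n,T\rangle\le0$, for small $\varepsilon$ the flow line meets $B$ at some $t\le1$. That point has distance at most $d(x,y)-\varepsilon(1-\beta)+o(\varepsilon)$ from $x$, a contradiction. So $\nu=-n$, which is fixed by $K$. ∎

**Proposition 1.2.** *There is an admissible closed submanifold $\Sigma$ all of whose points are linear.*

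*Proof.* Let $C$ be admissible with $B\ne\emptyset$, and let $f=d(\cdot,B)$ on $C$.

The points of $C$ of the principal orbit type of $C$ form an open dense subset, which projects to a convex subset of a non-negatively curved stratum [Sp]. By Lemma 1.1(c), a shortest geodesic from such a point to $B$ ends in the same stratum. The proof of [CG, Theorem 1.10] uses only a neighbourhood of that geodesic, so $f$ is concave on this subset. By density, $f$ is concave along all segments in $C$.

The flow of $f$ on $C\setminus B$ induces $1$-Lipschitz maps, which extend to $C^*$. Appending this flow to $\varphi_t$, we see that the maximum set $C'$ of $f$ satisfies (1), (2) and (4).

For (3) it suffices to find an equivariant map from a neighbourhood of $C$ into $C\setminus B$ that is arbitrarily close to the identity. For $y\in B$, choose a nearby relative interior point $y'$ of the $G_y$-fixed part of $C$. It is linear. Using an invariant cutoff, move the points near $Gy$ slightly towards $Gy'$ along segments. By concavity of $f$, this map preserves $C$ and $C\setminus B$, and it moves the points of $B$ near $y$ into $C\setminus B$. Compose finitely many such maps, and then apply the tubular projection onto $C\setminus B$.

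Thus $C'$ is admissible. It has empty interior in $C\setminus B$, so the dimension of the set of linear points drops, and the process ends. ∎

Fix such a $\Sigma$, and let $\sigma:U\to\Sigma^*$ be induced by $\varphi_1$. Composing $\Phi_t$ with the tubular projection shows that $\Sigma\hookrightarrow U$ is an equivariant homotopy equivalence.

For $y\in\Sigma$, let $V_y$ be the orthogonal complement of $T_y(Gy)$ in $T_y\Sigma$. By Lemma 1.1(b), the second fundamental form of $\Sigma$ vanishes on $V_y\times V_y$.

**Lemma 1.3** (Intersection Lemma). *Let $\Delta\subset V_y$ be a small disc about $0$, and let $\psi_t:\Delta\to U$ be a homotopy with $\psi_0=\exp$. If $[y]\notin\sigma\psi_t(\partial\Delta)$ for all $t$, then $[y]\in\sigma\psi_1(\Delta)$.*

*Proof.* The map $\psi_0$ represents a non-zero class in $H_*(\Sigma,\Sigma\setminus Gy;\mathbb Z_2)$. Let $\pi$ be the tubular projection onto $\Sigma$. For small $\eta$, the homotopies $\pi\Phi_t\psi_0$ and $\pi\Phi_1\psi_t$ avoid $Gy$ on $\partial\Delta$. So $\pi\Phi_1\psi_1(\Delta)$ meets $Gy$. Now let $\eta\to0$. ∎

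## 2. The Soul Orbit Theorem

Assume that $s_0=\dim\Sigma^*\ge1$. We will find planes of curvature zero arbitrarily close to every point of $M$. We start with a quantitative form of Berger's comparison theorem.

**Lemma 2.1.** *Let $\gamma:[0,\ell]\to M$ be a unit speed geodesic, and let $A$ be a vector field along $\gamma$ with $|A|^2\max\sec\le\frac12$. Then $c(s)=\exp A(s)$ satisfies*
$$|c'|^2\le1+2\langle\gamma',A'\rangle+\tfrac32|A'|^2 .$$
*If $A'=0$ and equality holds, then $\partial_s$ is parallel along the curves $t\mapsto\exp tA(s)$.*

*Proof.* We have $c'=J(1)$, where $J''+RJ=0$, $0\le R\le\frac12$, $J(0)=w:=\gamma'$ and $J'(0)=b:=A'$. In a parallel frame put
$$E(t)=J(t)-w-tb,\qquad Q=\int_0^1(1-t)\langle RJ,J\rangle\,dt .$$
From $E''=-RJ$ and $|RJ|^2\le\frac12\langle RJ,J\rangle$ we get $|E|^2\le Q/4$. Hence $|J(1)-J(t)|^2\le2|b|^2+2Q$, and
$$
\begin{aligned}
|J(1)|^2-|w+b|^2&\le2\langle E(1),J(1)\rangle=-2\int_0^1(1-t)\langle RJ(t),J(1)\rangle\,dt\\
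&\le-Q+\tfrac12\int_0^1(1-t)|J(1)-J(t)|^2dt\le\tfrac12|b|^2-\tfrac12Q .
\end{aligned}
$$
If $b=0$ and equality holds in the statement, then $Q=0$ and $RJ=0$. ∎

Let $a$ and $a'$ be short vectors at the two ends of $\gamma$, and let $P$ be parallel transport along $\gamma$. Linear interpolation and $|c'|\le(1+|c'|^2)/2$ give
$$d(\exp a,\exp a')\le\ell-\langle a,\gamma'(0)\rangle+\langle a',\gamma'(\ell)\rangle+|a'-Pa|^2/\ell.\tag{2}$$

### 2.1. Balanced nets

Let $y_1,\dots,y_N\in\Sigma$ lie in distinct orbits, and write $K_i=G_{y_i}$ and $V_i=V_{y_i}$. An *edge* $e$ from $i$ to $j\ne i$ consists of an element $g\in G$ and a unit speed segment $\gamma_e:[0,\ell_e]\to\Sigma$ from $y_i$ to $gy_j$. Put $u_e=\gamma_e'(0)\in V_i$. Reversing $\gamma_e$ and applying $g^{-1}$ gives an edge $\bar e$ from $j$ to $i$. The group $K_i\times K_j$ acts on the compact space of edges from $i$ to $j$.

**Lemma 2.2** (Net Lemma). *For every small $\varepsilon>0$ there are points $y_1,\dots,y_N$, $\varepsilon$-dense in $\Sigma^*$, and a finite measure $\lambda$ on the edges with the following properties. The measure is invariant under reversal, and its support joins all pairs of vertices. Its restriction $\lambda_i$ to the edges starting at $i$ satisfies, for some $c_0>0$ and all $z\in V_i$,*
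$$\int u_e\,d\lambda_i=0,\qquad\int\langle z,u_e\rangle_+\,d\lambda_i\ge c_0|z|.\tag{3}$$

*Proof.* Let $N$ be the largest number of orbits in $\Sigma$ with mutual distances $>\varepsilon$. Choose $y_1,\dots,y_N$ minimizing $\sum_{i<j}\bar d(y_i,y_j)^{-\alpha}$. For large $\alpha$ their mutual distances exceed $\varepsilon$. By maximality they are $\varepsilon$-dense, and so $N\ge\mathrm{const}\cdot\varepsilon^{-s_0}$.

Move each $y_i$ in a direction $\xi_i\in V_i^{K_i}$. The right derivative of $\bar d(y_i,y_j)$ is the minimum of $-\langle\xi_i,u_e\rangle-\langle\xi_j,u_{\bar e}\rangle$ over the edges from $i$ to $j$. By minimality, a fixed positive combination of these minima is $\le0$ for all $\xi$.

Convex separation now gives a measure, symmetric under reversal and with positive mass on each pair, such that $\int u_e\,d\lambda_i$ has no $K_i$-fixed component. Averaging over the groups $K_i\times K_j$ gives the first identity in (3).

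The vectors $u_e$ with $e\in\operatorname{supp}\lambda_i$ span a $K_i$-invariant subspace $W\subset V_i$. Choose one such edge for each $j\ne i$. By Toponogov's theorem, the vectors $\ell_eu_e$ are $\varepsilon$-separated in the non-negatively curved space $W/K_i$. If $W\ne V_i$, this space has dimension at most $s_0-1$. Then $N\le\mathrm{const}\cdot\varepsilon^{1-s_0}$, with a constant depending only on $s_0$ and $\operatorname{diam}M$, which is impossible for small $\varepsilon$. So $W=V_i$, and the inequality in (3) follows. ∎

Fix such a net. From now on all edges lie in $\operatorname{supp}\lambda$.

For an edge $e$ and a unit vector $v$ normal to $\Sigma$ at $y_i$, let $v_e(s)$ be its extension along $\gamma_e$ that is parallel for the normal connection. Put $\bar v=g^{-1}v_e(\ell_e)$, a normal vector at $y_j$.

An *invariant family* consists of compact sets $\Omega_i$ of unit normal vectors at $y_i$, with probability measures $\mu_i$ of full support, such that all the maps $v\mapsto\bar v$ preserve the measures. The full normal spheres form an invariant family. Every unit normal vector at $y_1$ also generates one: take its orbit under the closure of the holonomy group of the graph, and transport it along edges.

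Given an invariant family, let $\mathfrak m=\sum_i\lambda_i\otimes\mu_i$. This measure is invariant under $(e,v)\mapsto(\bar e,\bar v)$. By (3), all bounded measurable maps $z:\Omega_i\to V_i$ satisfy
$$\int\langle z(v),u_e\rangle\,d\mathfrak m=\int\langle z(\bar v),u_{\bar e}\rangle\,d\mathfrak m=0.\tag{4}$$

### 2.2. Flat strips

Write $c_v(t)=\exp tv$, and let $P_t$ be parallel transport along $c_v$. We call an invariant family *rigid up to time $l$* if, for all edges, all $v\in\Omega_i$ and all $t\in[0,l]$:

- $c_v(t)\in U$ and $\sigma(c_v(t))=[y_i]$;
- the fields $\partial_s$ and $\partial_t$ are parallel along the strip $\exp(tv_e(s))$.

For $l=0$ the second condition means that $v_e$ is parallel in $M$.

Suppose that $l=0$ or that the family is rigid up to time $l$. Suppose also that $h\ge h_0>0$ on all the geodesics $c_v([0,l])$. The constants $\rho,\tau_0,C,C_1$ below depend only on $M$, the net and $h_0$.

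An *offset* for $(v,\tau)$ is a vector $z\in V_i$ with $|z|\le\rho$ and
$$\sigma\big(\exp P_l(z+\tau v)\big)=[y_i].$$

**Lemma 2.3.** *For suitable $\rho,\tau_0>0$, offsets exist for all $v\in\Omega_i$ and $\tau\in[0,\tau_0]$, and every offset satisfies $|z|\le C\tau^2$.*

*Proof.* Take $\rho+\tau_0<h_0$ small. Let $t\le l$, and suppose that $\sigma(\exp P_t(z+\tau v))=[y_i]$. Apply (2) to the geodesic $s\mapsto\exp(tv_e(s))$, with $a=P_t(z+\tau v)$ and $a'=0$. Since $\sigma$ is $1$-Lipschitz, the left side is at least $\ell_e$. Hence
$$\langle z,u_e\rangle\le(|z|^2+\tau^2)/\ell_e$$
for all edges at $i$. For small $\rho$, (3) gives $|z|\le C\tau^2$.

In particular $|z|<\rho$ if $\tau_0$ is small. Now apply the Intersection Lemma, first increasing $t$ from $0$ to $l$ and then increasing $\tau$. ∎

The triples $(v,\tau,z)$ with $z$ an offset form a compact set. So we can choose offsets $z(v,\tau)$ that are Borel measurable.

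**Lemma 2.4.** *Every field $v_e$ is parallel in $M$.*

*Proof.* Take $l=0$ and the full normal spheres. The derivative $X=\nabla_sv_e$ is tangent to $\Sigma$. It is orthogonal to $V_{\gamma_e(s)}$, because the second fundamental form vanishes on that space. So $X$ is tangent to the orbits.

Let $\iota:\mathfrak g\to T_{\gamma_e(s)}M$ be the evaluation map. For $\delta>0$ put
$$Y(s)=-2\iota^{T}(\iota\iota^{T}+\delta)^{-1}X\in\mathfrak g .$$
Along $\gamma_e$, the action field $Y^*$ converges boundedly to $-2X$ as $\delta\to0$.

Let $\zeta$ interpolate linearly between $z(v,\tau)$ and $gz(\bar v,\tau)$ along $\gamma_e$. Then $\zeta$ and $\zeta'$ are $O(\tau^2)$. The curve $c=\exp(\tau v_e+\zeta)$ joins two orbits of distance at least $\ell_e$. So does $\theta(s)c(s)$, where $\theta(s)\in G$ solves $\theta^{-1}\theta'=\tau Y$. The speed of this curve is $|c'+\tau Y^*(c)|$.

Action fields are Killing and tangent to $\Sigma$. Therefore $\langle\gamma_e',\nabla_{v_e}Y^*\rangle=\langle X,Y^*\rangle$, and
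$$\langle c',Y^*(c)\rangle=2\tau\langle X,Y^*\rangle+O(\tau^2).$$
Lemma 2.1 now gives
$$0\le-\langle z(v,\tau),u_e\rangle-\langle z(\bar v,\tau),u_{\bar e}\rangle+\frac{\tau^2}2\int_0^{\ell_e}\!\Big(\tfrac32|X|^2+4\langle X,Y^*\rangle+|Y^*|^2\Big)ds+O(\tau^3).$$
Integrate over $\mathfrak m$. The first two terms disappear by (4). Divide by $\tau^2$, let $\tau\to0$, and then let $\delta\to0$. We obtain $-\frac52\iint|X|^2\ge0$, so $X=0$. ∎

**Lemma 2.5.** *After decreasing $\tau_0$ independently of $l$, rigidity up to time $l$ implies rigidity up to time $l+\tau_0$.*

*Proof.* Apply (2) to $s\mapsto\exp(lv_e(s))$, along which $\partial_t$ is parallel. For $z=z(v,\tau')$ and $\bar z=z(\bar v,\tau)$ this gives
$$\langle z,u_e\rangle+\langle\bar z,u_{\bar e}\rangle\le C_1\big(|z|^2+|\bar z|^2+(\tau-\tau')^2\big).\tag{5}$$
For $\tau'=\tau$, let $S(e,v,\tau)\ge0$ be the right side of (5) minus the left side. Put
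$$S(v,\tau)=\int S(e,v,\tau)\,d\lambda_i(e),\qquad F(\tau)=\sum_i\int|z(v,\tau)|^2d\mu_i .$$
By (4),
$$\sum_i\int S(v,\tau)\,d\mu_i\le CF(\tau).\tag{6}$$

For general $\tau'$, (5) can be written as
$$\langle z(v,\tau')-z(v,\tau),u_e\rangle\le S(e,v,\tau)+C_1\big(|z(v,\tau')|^2-|z(v,\tau)|^2+(\tau-\tau')^2\big).$$
The difference of squares is at most $C\tau_0^2|z(v,\tau')-z(v,\tau)|$ in absolute value. Integrating positive parts over $e$ and using (3), we get for small $\tau_0$
$$|z(v,\tau')-z(v,\tau)|\le C\big(S(v,\tau)+(\tau-\tau')^2\big).$$

We have $z(v,0)=0$ and $S(v,0)=0$. Let $0<\eta\le\tau_0$. Apply the last inequality along the times $0,\vartheta,\vartheta+\eta,\vartheta+2\eta,\dots$ up to $\tau$, and average over $\vartheta\in[0,\eta]$. With $I(v)=\int_0^{\tau_0}S(v,\tau)\,d\tau$, this yields
$$|z(v,\tau)|\le C\big(I(v)/\eta+\tau_0\eta\big).$$
If $0<I(v)\le\tau_0^3$, take $\eta=(I(v)/\tau_0)^{1/2}$. If $I(v)=0$, let $\eta\to0$. If $I(v)>\tau_0^3$, use $|z|\le C\tau_0^2$. In every case
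$$|z(v,\tau)|^2\le C\tau_0I(v).$$

Integrating and using (6) gives
$$\int_0^{\tau_0}F\le C\tau_0^2\int_0^{\tau_0}F .$$
For small $\tau_0$, therefore, $z=0$ almost everywhere. By continuity, $\sigma(c_v(l+\tau))=[y_i]$ for all $v\in\Omega_i$ and $\tau\le\tau_0$.

The curves $s\mapsto\exp((l+\tau)v_e(s))$ thus join orbits of distance at least $\ell_e$. By Lemma 2.1 their speed is at most $1$. So they are unit speed segments and equality holds in Lemma 2.1. Hence $\partial_s$ and $\partial_t$ are parallel. ∎

*Proof of Theorem C.* It suffices to show that $\Sigma$ is a single orbit. Suppose not. Choose a point in $U\setminus\Sigma$ with positive curvature. A shortest geodesic from $\Sigma$ to this point is a segment, so it lies in $U$.

For small $\varepsilon$, after translating and renumbering the vertices, there is a unit normal vector $v_0$ at $y_1$ close to the initial vector of that geodesic. Then for some $t_0$ the curvature at $c_{v_0}(t_0)$ is positive, and $h\ge h_0>0$ on $c_{v_0}([0,t_0])$.

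The invariant family generated by $v_0$ is rigid up to time $0$ by Lemma 2.4. Suppose it is rigid up to time $l\le t_0$. By property (4) of admissible sets, $h(c_v(t))=h(c_{\bar v}(t))$ for $t\le l$. So $h(c_v(t))=h(c_{v_0}(t))\ge h_0$ for all $v$ in the family.

Lemma 2.5 therefore applies with a fixed $\tau_0$, and the family is rigid up to time $t_0$. The plane spanned by $\partial_s$ and $\partial_t$ at $c_{v_0}(t_0)$ has curvature zero, a contradiction. ∎

## 3. The Chain Theorem

The construction of the chain is Wilking's [W2, Theorem 5.1]. We check that it works under our assumptions and then identify the union by Theorem C.

We need the following form of his Isotropy Lemma. For an isometric action of $G$ and a principal point $p$, put $H=G_p$ and let $\mathfrak q=\mathfrak h^\perp$ with respect to a biinvariant metric.

**Lemma 3.1.** *Let $M$ be closed and non-negatively curved, with positive curvature at $p$. Let $c$ be a geodesic through $p$ perpendicular to the orbit. Let $\mathfrak p\subset\mathfrak q$ be a non-trivial isotypic component for a closed subgroup of $H$. Then the action field of some non-zero element of $\mathfrak p$ vanishes somewhere on $c$.*

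*Proof.* Otherwise these fields frame the corresponding isotypic subbundle along $c$, which is parallel and invariant under $R=R(\cdot,c')c'$. They form a self-adjoint family of Jacobi fields, since $c$ is perpendicular to the orbits. This gives a symmetric solution of $\mathcal S'+\mathcal S^2+R=0$ on all of $\mathbb R$. Since $R\ge0$, taking traces shows that $R=0$ on the subbundle. This contradicts positivity at $p$. ∎

Now assume the hypotheses of Theorem D. Two blocks $G(W)$ and $G(W')$ with $\dim W\cap W'\ge3$ generate $G(W+W')$. So the isotropy group in $G_d$ of any $x\in M$ contains a unique largest block $G(E_x^\perp)$, and it preserves $E_x$. We have $\dim E_x\le m$, with equality at principal points.

**Lemma 3.2.** *As a $G(E_x^\perp)$-module, $T_xM\cong\mathbb R^N\oplus(E_x^\perp)^m$ for some $N$. Exactly $\dim E_x$ of the standard summands are tangent to the orbit. If $G_d$ is not transitive, then $M/G_d$ has a face on whose preimage $\dim E_x<m$.*

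*Proof.* The isotropy algebra normalizes the block, so the tangent space of the orbit is a trivial module plus $\dim E_x$ standard ones. This proves the first two claims at principal points.

In general, take a principal point $p$ in the slice at $x$. Then $E_x\subset E_p$, and $T_xM\cong T_pM$ as $G(E_p^\perp)$-modules. Any two coordinates of a weight of $G(E_x^\perp)$ can be moved into this smaller block, of size at least $9$, by the Weyl group. So only weights of trivial and standard modules occur, and the multiplicity is $m$.

For a short slice vector $(w,a_1,a_2,\dots)$ at $x$, the subspace $E$ of its exponential is $E_x+\operatorname{span}(a_i)$. If $G_d$ is not transitive, Lemma 3.1 gives a point with $\dim E_x<m$. Hence there are points with $\dim E_x=m-1$. Choose one with minimal isotropy group. Its slice is a trivial module plus one copy of $E_x^\perp$, on whose unit sphere the isotropy group is transitive. So it lies over a codimension one stratum. On the closure of that stratum, $\dim E\le m-1$. ∎

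**Lemma 3.3.** *Let $W'\subset W$ be $\mathbb F$-vector spaces with $\dim W'\ge a+2$. Let $f$ be a $G(W)$-equivariant map from an invariant set $O\subset\mathbb R^N\times W^a$ to $\mathbb R^{N'}\times W^b$. If $O\cap(\mathbb R^N\times W'^a)$ is open in $\mathbb R^N\times W'^a$ and $f$ is smooth on it, then $O$ is open and $f$ is smooth.*

*Proof.* In both spaces the orbits are classified by the $\mathbb R^N$-component and the Gram matrix, and the same Gram matrices occur. So $O$ is open. By classical invariant theory and Schwarz's theorem [Sc], a smooth invariant function on the smaller space is locally a smooth function of these data. This proves the claim for invariant functions. For a $W$-valued component of $f$, take the inner product with an additional variable vector. ∎

*Proof of Theorem D.* **The chain.** For $D\ge d$, let $M_D$ be the set of pairs $(f,x)$, where $x\in M$ and $f:\mathbb F^d\to\mathbb F^D$ is a linear isometric embedding, modulo
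$$(f,x)\sim(f',gx)\quad\text{if } g\in G_d\text{ and } f'g=f\text{ on }E_x .$$
The group $L\times \mathrm U(D,\mathbb F)$ acts on $M_D$, where $\mathrm U(D,\mathbb F)$ is the full group of linear isometries. For $y=[f,x]$ put $E_y=f(E_x)$.

If $F\subset\mathbb F^D$ has dimension $d$, any isometry $\mathbb F^d\to F$ identifies $M$ with
$$M(F)=\{y:E_y\subset F\}.$$
The induced metric on $M(F)$ does not depend on this choice. Indeed, on $E_x+E_{x'}$ every linear isometry of $\mathbb F^d$ agrees with an element of $G_d$.

For $y\in M_D$ choose $F\supset E_y$. By Lemma 3.2, $T_yM(F)=\mathbb R^N\times(E_y^\perp\cap F)^m$. The exponential map of $M(F)$ extends uniquely to a $G(E_y^\perp)$-equivariant map $\phi_y$ from a small ball in $\mathbb R^N\times(E_y^\perp)^m$ to $M_D$. It is well defined because the point $\exp(w,a)$ is fixed by every element that fixes $E_y+\operatorname{span}(a_i)$ pointwise.

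For each $F'\supset E_y$, the map $\phi_y$ restricts to a normal chart of $M(F')$. Any two points of the ball lie in one of these restrictions, so $\phi_y$ is injective. By equivariance, $\phi_y^{-1}(M(F'))$ is exactly the part of the ball in $\mathbb R^N\times(E_y^\perp\cap F')^m$.

Given $y$ and $y'$, put $W=(E_y+E_{y'})^\perp$ and choose $F\supset E_y+E_{y'}$. The transition map $\phi_{y'}^{-1}\phi_y$ is $G(W)$-equivariant. Over $W\cap F$ it is a transition map of $M(F)$. By Lemma 3.3 it is smooth and has open domain. Any three points of $M_D$ lie in a common $M(F)$, so small charts at distinct points are disjoint. Thus $M_D$ is a connected Hausdorff manifold of dimension $\dim M+\kappa m(D-d)$.

Give $T_yM_D$ the Euclidean inner product of the chart $\phi_y$. This restricts to the given metric on every $M(F)$, and it is smooth by Lemma 3.3 with $a=2m$. The group $L\times\mathrm U(D,\mathbb F)$ acts by isometries. The action is continuous, since $y$ and a nearby translate lie in a common $M(F)$.

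Each $M(F)$ is a component of the fixed point set of the reflection in $F$, so it is totally geodesic. The same holds for $M_D\subset M_{D+1}$. Every $2$-plane at $y$ is tangent to some $M(F)$, since $3m\le d$. Hence $M_D$ is complete and non-negatively curved, and it has positive curvature at each point of $M$ where $M$ does. Every $G_D$-orbit meets $M$ in exactly one $G_d$-orbit. So $M_D$ is compact and has the same orbit space.

**The union.** If $G_d$ is transitive, put $Z=\emptyset$ and $\Sigma=M$. Otherwise let $Z$ be the preimage of the face from Lemma 3.2, and let $\Sigma$ be the $G_d$-orbit given by Theorem C. Write $Z_D$ and $\Sigma_D$ for the $G_D$-saturations in $M_D$.

An equivariant map $\psi$ satisfies $E_{\psi(x)}\subset E_x$. So equivariant maps and homotopies extend by $[f,x]\mapsto[f,\psi(x)]$. The extensions are continuous because $\mathrm U(D,\mathbb F)\times M\to M_D$ is a quotient map. It follows that $\Sigma_D\to M_D\setminus Z_D$ is a homotopy equivalence.

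By Lemma 3.2, $Z_D$ lies in a finite union of submanifolds of codimension at least $\kappa(D-m+1)$. By general position, $\Sigma_D\to M_D$ is $(D-m)$-connected.

Let $y\in\Sigma$ and $j=\dim E_y\le m$. Let $K\subset\mathrm U(j,\mathbb F)\subset\mathrm{Sp}(m)$ be the image of the isotropy group of $y$ acting on $E_y$. Then $\Sigma_D$ is the quotient by $K$ of the Stiefel manifold of $j$-frames in $\mathbb F^D$. Therefore
$$\bigcup_DM_D\simeq\bigcup_D\Sigma_D=BK .$$
The maps $\Sigma\to M$ and $\Sigma\to BK$ are both $(d-m)$-connected, and hence so is $M\to BK$. ∎

## 4. Bounded cohomogeneity

Let $G$ be the identity component of the isometry group of a closed quasipositively curved manifold $M$, and let $r$ be the cohomogeneity. Let $p$ be a principal point with positive curvature, and let $H=G_p$. We use the following result.

**Block Lemma** (Wulle [Wu]). *Let $L\times G_d$ act almost effectively and isometrically with cohomogeneity $r$ on a manifold that has a point of positive curvature. If the largest block in the principal isotropy group has size $d-m\ge3$, then $m\le r+1$.*

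Its proof, which extends an argument of Wilking and Ziller [WZ], uses the Gauss equation to produce vectors with pairwise negative inner products. We use the same device to find a block in the first place.

**Lemma 4.1.** *For all $r$ and $b\ge4$ there is $\rho_0$ such that $H_0$ has a simple normal subgroup of rank at least $b-1$ whenever $\operatorname{rk}H\ge\rho_0$.*

*Proof.* Let $T\subset H$ be a maximal torus, of rank $\varrho$, and let $\Lambda$ be its set of non-zero weights on $\mathfrak q$. The set $\Lambda$ is symmetric. It spans $\mathfrak t^*$, because $H$ acts faithfully on $T_pM$ and trivially on the normal space.

By John's theorem [J], there is an inner product on $\mathfrak t^*$ with $|\lambda|\le1$ on $\Lambda$ and
$$\sum c_\lambda\,\lambda\otimes\lambda=\mathrm{id},\qquad\sum c_\lambda=\varrho .$$
Here the sums run over unit vectors in $\Lambda$, and $c_\lambda\ge0$. So for every $i$-dimensional subspace, some unit $\lambda\in\Lambda$ has a projection to it of squared length at most $i/\varrho$.

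If $\varrho>4N$, we can therefore choose linearly independent unit weights $\lambda_1,\dots,\lambda_N$ with $|\langle\lambda_i,\lambda_j\rangle|<\frac12$ for $i\ne j$. Then $|\lambda_i\pm\lambda_j|>1$, so $\lambda_i\pm\lambda_j\notin\Lambda\cup\{0\}$.

The metric of the orbit is given by an $\mathrm{Ad}_H$-equivariant endomorphism of $\mathfrak q$. Choose an eigenvector $X_i$ of it in the real weight space of $\pm\lambda_i$. By $T$-invariance, the second fundamental form of the orbit satisfies $\mathrm{II}(X_i,X_j)=0$ for $i\ne j$.

Suppose that neither $\lambda_i+\lambda_j$ nor $\lambda_i-\lambda_j$ is a root of $H$. Then neither is a weight on $\mathfrak g$, so $[X_i,X_j]=0$. Commuting eigenvectors span a plane of intrinsic curvature zero in the orbit [WZ]. By the Gauss equation and positivity at $p$,
$$\langle\mathrm{II}(X_i,X_i),\mathrm{II}(X_j,X_j)\rangle<0 .$$
The normal space has dimension $r$. So there are no $r+2$ indices such that all pairs among them are of this kind.

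For large $N$, Ramsey's theorem now gives $b$ indices and a sign $\epsilon$ such that $\lambda_i+\epsilon\lambda_j$ is a root of $H$ for all pairs among them. For any four of these indices,
$$(\lambda_i+\epsilon\lambda_j)+(\lambda_{i'}+\epsilon\lambda_{j'})=(\lambda_i+\epsilon\lambda_{j'})+(\lambda_{i'}+\epsilon\lambda_j)$$
is a minimal linear dependence. So these four roots belong to one simple factor. Consequently one simple factor contains $b-1$ independent roots. ∎

**Lemma 4.2.** *If $r\ge1$, every simple normal subgroup $H'\subset H_0$ of rank at least $9$ is a block in a classical simple factor of $G$.*

*Proof.* Almost every geodesic perpendicular to the orbits meets only principal orbits and codimension one strata. Indeed, modulo $G$, the unit vectors tangent to those that meet a stratum of higher codimension form a set of dimension at most $2r-2$, in a space of dimension $2r-1$. Moving $p$ slightly, we find such a geodesic $c$ through $p$.

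By Lemma 3.1, each non-trivial irreducible $H'$-submodule of $\mathfrak q$ occurs in the isotropy representation of a sphere $G_{c(t)}/H$. By the classification of transitive actions on spheres, $H'$ is classical and the module is its standard one. Thus $H'$ is transitive on the unit sphere of every non-trivial irreducible submodule of $\mathfrak g/\mathfrak h'$.

The adjoint module of $H'$ does not have this property, so $H'$ lies in one simple factor of $G$. Simple subgroups of simple groups with this transitivity property are classified in [W2, Propositions 7.2–7.4]; see also [GWZ, Table B]. Those of rank at least $5$ are blocks in classical groups. ∎

*Proof of Theorem A.* We have $\dim H=\dim G-\dim M+r\ge C(k,q)$. So $\operatorname{rk}H$ is as large as we wish if $C(k,q)$ is large.

We claim that $H$ contains a block of size at least $\max\{10(k+1),q\}$ in a classical simple factor of $G$. For $r\ge1$ this follows from Lemmas 4.1 and 4.2. For $r=0$ the manifold is positively curved and homogeneous, and the claim follows from the classification of such spaces [WZ].

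If the factor is $\mathrm{Spin}(d)$, the block contains the kernel of $\mathrm{Spin}(d)\to\mathrm{SO}(d)$. This kernel is central, so it acts trivially. In all cases we obtain an almost effective action of $L\times G_d$ with the same orbits as $G$.

By the Block Lemma, the largest block in its principal isotropy group has size $d-m$ with $1\le m\le k+1$. Then $d\ge10m$ and $d-m\ge q$. Theorem D completes the proof. ∎

*Proof of Corollary B.* Since $\chi(M)\ne0$, a maximal torus of $G$ fixes a point $x$, so $G_x$ has full rank. If $r=0$, then $\operatorname{rk}H=\operatorname{rk}G$. Otherwise $G_x$ acts on the unit sphere of the slice with cohomogeneity $r-1$ and principal isotropy group $H$. The Rank Lemma [W2] says that in positive curvature the corank of the principal isotropy group is at most the cohomogeneity plus one. Applied to this sphere, it gives $\operatorname{rk}H\ge\operatorname{rk}G-k$.

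Since $\dim G\ge\dim M-k$, the rank of $G$ tends to infinity with $\dim M$. So does $\dim G-\dim M=\dim H-r$, and Theorem A applies. ∎
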